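\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\oW}{\overline{W}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\nx}{\mathsf{x}}

\title{The split rapidity line function of the chiral Potts model:
exact results for $t_q^N=t_p^N$ and non-abelian monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The split rapidity line correlation function of the $N$-state chiral Potts model
depends on two rapidities $p,q$. On its central sheet it has been obtained only for
$t_q=t_p$ and, under an analyticity assumption, for $t_q=\omega t_p$. We calculate it
for $t_q=\omega^j t_p$, for all $N$, all $j$ and all Fourier components. No analyticity
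assumption is made, and the result holds to all orders of the low-temperature
expansion. It is a product of Wiener--Hopf factors, multiplied by a new factor
containing one contour integral. For $N\ge3$ this factor has non-abelian monodromy, so
no parametrization by Abelian integrals on the rapidity curve makes the symmetrized
functions $L_{pq}(r)$ single-valued. This answers a question of Baxter in the negative.

\medskip
\noindent{\small PACS: 05.50.+q, 02.30.Ik. {\it Keywords:} chiral Potts model, order
parameters, separation of variables, monodromy}
\end{abstract}

\section{Introduction}

In 1998 Baxter \cite{B98a,B98b} applied the broken rapidity line method of Jimbo, Miwa
and Nakayashiki \cite{JMN} to the solvable $N$-state chiral Potts model. He obtained
functional relations for a generalized order parameter $\tF_{pq}(r)$ and for a
symmetrized combination $L_{pq}(r)$. In \cite{B98b} he rewrote them for $N=3$ in
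hyperelliptic variables and gave four terms of the low-temperature expansion. That paper
left open what the functions are, and whether they are single-valued in those variables.

In 2005 he solved the special case $q=Vp$, where $V$ multiplies one coordinate of the
rapidity by $\omega=e^{2\pi i/N}$, subject to an analyticity assumption \cite{B05}. This
was enough to give the conjectured order parameters $k^{r(N-r)/N^2}$ \cite{AMPT}. These
correspond to $q=p$, and have since been derived algebraically \cite{IPSTG,B10a,AP}. In
\cite{B06} he showed that for $N=3$ the solution with $q=Vp$ is not single-valued in the
variables of \cite{B98b}, but has a product form in a second hyperelliptic
parametrization. He suggested that $L_{pq}(r)$ might be single-valued in this second
parametrization for all $p,q$. The general function was still unknown at the time of the
review \cite{B10b}, and we know of no further case that has been solved.

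Here we solve all the cases $q=V^jp$. Baxter pointed to these cases in section 9 of
\cite{B05} and made a conjecture for some of them, so the idea that they should be
tractable is his. We find a product form when $r+j\le N$, and an additional integral when
$r+j>N$. Since $L_{pq}$ involves both orders of $p$ and $q$, the cases $j=1$ and $j=N-1$
together give $L_{p,Vp}$. Continuing this function analytically, we show that neither
hyperelliptic parametrization can uniformize it.

We do not solve the functional relations. As in \cite{B05}, we express the broken line in
terms of half-rows of the $\tau_2$ model \cite{BS,BBP}. We then evaluate their average on
a finite strip by Sklyanin's separation of variables \cite{Sk}. That method was developed
for the $\tau_2$ model in \cite{GIPS}, and is known to give determinants for scalar
products \cite{GMN}. The spectrum of the strip is due to Baxter \cite{B04}.

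\section{Definitions and results}

Let $k^2+k'^2=1$. A rapidity $p$ is a point $(x_p,y_p,\mu_p)$ of the curve
\be \label{curve}
x_p^N=1-k'/\mu_p^N,\qquad y_p^N=1-k'\mu_p^N ,
\ee
and $t_p=x_py_p$. (Our $x_p,y_p$ are those of \cite{B05} multiplied by $k^{1/N}$, which
does not affect the weights.) The weights are
\be \label{wts}
W_{vp}(n)=\Bigl(\frac{\mu_v}{\mu_p}\Bigr)^{\!n}\prod_{i=1}^n
\frac{y_p-\omega^ix_v}{y_v-\omega^ix_p},\qquad
\oW_{vp}(n)=(\mu_v\mu_p)^n\prod_{i=1}^n\frac{\omega x_v-\omega^ix_p}{y_p-\omega^iy_v}.
\ee
The automorphisms $R$ and $V$ take $(x,y,\mu)$ to $(y,\omega x,1/\mu)$ and
$(x,\omega y,\mu)$, respectively.

Draw the square lattice diagonally, with vertical rapidity $v$, horizontal rapidity $h$
and boundary spins zero. A spin $e$ and its upper left and upper right neighbours $d,c$
have weight $\oW_{vh}(e-d)W_{vh}(e-c)$. In the layer of edges just below a central spin
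$a$, replace $h$ by $p$ to the left of $a$ and by $q$ to the right. Then $\tF_{pq}(r)$ is
the infinite-lattice average of $\omega^{ra}$. Following \cite{B98b}, set
\[
G_{pq}(r)=\tF_{pq}(r)/\tF_{pq}(r-1),\qquad L_{pq}(r)=G_{pq}(r)\,G_{Rq,Rp}(r).
\]
Applying $R$ to all rapidities is equivalent to negating all spins, so
\be \label{LF}
L_{pq}(1)\cdots L_{pq}(r)=\tF_{pq}(r)\,\tF_{qp}(N-r).
\ee

We take $p,q,h$ in the central sheet $\cD$, where $|\mu|>1$ and $x$ is the principal root
in (\ref{curve}). Their $y$ coordinates lie in a fixed bounded connected region that
contains the origin and keeps away from the $N$th roots of unity. We take $x_v,y_v$ near
$1$, and put
\[
\epsilon_1=k'^{1/N}\mu_v,\qquad \epsilon_2=k'^{1/N}/\mu_v .
\]
The weights are analytic in $\epsilon_1,\epsilon_2$, with $W_{vp}(n)=O(\epsilon_1^n)$ and
$\oW_{vp}(-n)=O(\epsilon_2^n)$ for $0\le n<N$. By the \emph{low-temperature regime} we mean
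that $\epsilon_1,\epsilon_2$ are sufficiently small. This includes all small $k'$ at fixed
$\mu_v$.

\subsection*{The formula}

For $z=e^{i\theta}$ define
\be
T=(1-k'z)(1-k'/z),\qquad \Delta=T^{1/N}.
\ee
For $0<k'<1$, $\Delta$ ranges over $I=[(1-k')^{2/N},(1+k')^{2/N}]$. A function $g(\Delta)$
that is analytic and non-zero on $I$ has the Wiener--Hopf factorization
\be \label{WH}
g=g_0\,g_+(z)\,g_+(1/z),\qquad g_0=e^{\gamma_0},\qquad
g_+(z)=\exp\sum_{m\ge1}\gamma_mz^m ,
\ee
where $\gamma_m=\gamma_{-m}$ are the Fourier coefficients of $\log g$. Baxter's function
$S(t)$ \cite{B05} is given by
\be
\log S(t)=\frac1{2\pi N}\int_0^{2\pi}\frac{k'z}{1-k'z}\,\log(1-t/\Delta)\,d\theta .
\ee

Our first result is the following. \emph{Let $N\ge2$, $0\le j<N$ and $0\le r\le N$. Put}
\be \label{defg}
g(\Delta)=\Delta^{N-r}\prod_{i=0}^{j-1}(1-\omega^it_p/\Delta),
\ee
\emph{and let $g_*$ be the part of this Laurent polynomial that contains the strictly
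negative powers of $\Delta$. Then in the low-temperature regime}
\be \label{main}
\tF_{p,V^jp}(r)=k^{r(N-r)/N^2}\;\Omega\;\prod_{i=0}^{j-1}S(\omega^it_p)^r ,
\ee
\be \label{Omega}
\Omega=1-\frac{k'}{g_0\,g_+(k')}\oint_{|z|=1}
\frac{g_*(\Delta)}{(1-k'z)\,g_+(z)}\,\frac{dz}{2\pi i}.
\ee

The right-hand side is analytic for $0<k'<1$ when no $\omega^it_p$ lies in $I$, and so
continues the low-temperature series to all these values. If $r+j\le N$, then $g_*=0$ and
$\Omega=1$. Thus $j=0$ gives the order parameters and $j=1$ gives the result of \cite{B05}.
Multiplying $\mu_p$ by $\omega$ merely changes $G_{pq}(r)$ to $G_{pq}(r+1)$ \cite{B98a}, so
(\ref{main}) covers all $p,q\in\cD$ with $t_q^N=t_p^N$. We prove it in sections 3--5.

\subsection*{The monodromy}

Our second result, proved in section 7, is this. \emph{Let $N\ge3$, $0<k'<1$ and $q=Vp$.
There are two closed paths on the rapidity curve such that, when $p$ goes $m$ times round
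their commutator,}
\be \label{mono}
L_{pq}(1)\cdots L_{pq}(N-2)\;\longrightarrow\;L_{pq}(1)\cdots L_{pq}(N-2)+m\,Q(p),
\ee
\emph{where $Q$ is independent of $m$ and is not identically zero.}

Every Abelian integral on the curve, whether evaluated at $p$ or at $Vp$, returns to its
initial value along a commutator. The hyperelliptic variables of \cite{B98b} and of
\cite{B06} are exponentials of such integrals. Hence the product in (\ref{mono}), which for
$N=3$ is just $L_{pq}(1)$, is an infinitely many-valued function of either set of
variables, and of both sets together.

\section{Reduction to the $\tau_2$ model}

In sections 3--5 we write $x,y,\mu$ for $x_v,y_v,\mu_v$. Consider a square face with upper
spins $d,c$ and lower spins $d+\alpha,\,c+\alpha'$, each read from left to right. Let
$\delta=d+\alpha-c-\alpha'$. Its $\tau_2(t)$ weight $U_{\alpha\alpha'}$ vanishes unless
$\alpha,\alpha'\in\{0,1\}$, and
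\be \label{U}
\begin{aligned}
U_{00}&=y^2-\omega^\delta t, & U_{01}&=-\mu t\,(y-\omega^{\delta+1}x),\\
U_{10}&=\mu\,(y-\omega^\delta x),\qquad & U_{11}&=\mu^2(\omega^{\delta+1}x^2-t).
\end{aligned}
\ee
This is Table 1 of \cite{B05}, with the $\omega t_p$ there replaced by $t$. On a cylinder,
the transfer matrices $\tau_2(t)$ commute with one another and with the chiral Potts
transfer matrices $\mathsf T_h$ \cite{BS,BBP}.

We need a local form of the relation between $\tau_2$ and $\mathsf T$. For $t=t_p$ and
$\eta=1/(\mu_px_p)$,
\be \label{local}
\sum_{\alpha'=0}^1U_{\alpha\alpha'}\,\eta^{\alpha'}\,
\oW_{vp}(e-d-\alpha)W_{vp}(e-c-\alpha')
=\kappa\,\eta^\alpha\,\oW_{v,Vp}(e-d)W_{v,Vp}(e-c),
\ee
where $\kappa=(xy-t_p)(y_p-y)/(y_p-x)$. To verify this, put $s=\omega^{e-c}$ and
$s'=\omega^{e-d}$. From (\ref{wts}),
\[
\frac{W_{vp}(e-c-1)}{W_{vp}(e-c)}=\frac{\mu_p(y-sx_p)}{\mu(y_p-sx)},\qquad
\frac{\oW_{vp}(e-d-1)}{\oW_{vp}(e-d)}=\frac{y_p-s'y}{\mu\mu_p(\omega x-s'x_p)},
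\]
and changing $p$ to $Vp$ multiplies $\oW_{vp}(e-d)W_{vp}(e-c)$ by
\[
\frac{s\,(y_p-x)(y_p-s'y)}{s'(y_p-y)(y_p-sx)} .
\]
The cases $\alpha=0,1$ of (\ref{local}) then become the polynomial identities
\begin{align*}
(s'y^2-st_p)(y_p-sx)-y_p(s'y-sx)(y-sx_p)&=s(xy-t_p)(y_p-s'y),\\
x_p(s'y-\omega sx)(y_p-sx)+(\omega sx^2-s't_p)(y-sx_p)&=s(xy-t_p)(\omega x-s'x_p).
\end{align*}

\subsection*{Insensitivity to distant changes}

We shall use lattices made of three kinds of layer:
\begin{itemize}
\item[(i)] chiral Potts layers;
\item[(ii)] blocks $\Pi=\tau_2(\omega)\tau_2(\omega^2)\cdots\tau_2(\omega^{N-1})$;
\item[(iii)] fewer than $N$ partial $\tau_2(\omega^it_p)$ layers, which start at the spin
$a$ with $\alpha=0$, extend to the right, and end either with $\alpha'=0$ or with a weight
$\eta^{\alpha'}$.
\end{itemize}
The lattice is either a rectangle with boundary spins zero, or a cylinder of height
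comparable to its circumference. On the cylinder the bottom spins are zero and the top
spins have a common value, which is summed over. Let $\mu$ and $\epsilon_2$ be small, and
divide each weight by its value for equal spins. These values are bounded away from zero.

Call a chiral Potts edge, or a side of a $\tau_2$ face, \emph{broken} if its two spins
differ. Join broken bonds that lie on a common face, and call a connected set, together
with its spin differences, a polymer. With our boundary conditions, spin configurations
correspond one-to-one to families of polymers that share no face. The weight is a product
over the polymers, and $a$ is a sum over them.

A broken chiral Potts edge has small weight, and so does a face with a broken vertical
side. Starting from a broken horizontal side, follow its column of faces. Within $3N$ steps
one of three things happens. We meet a broken vertical side; or we meet a chiral Potts
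layer, where one of the two adjoining edges must be broken; or we traverse a block $\Pi$
with fixed $\delta\ne0$, which contributes the small factor $y^2-1$. So a polymer with $m$
bonds has weight at most $\varepsilon^m$ in modulus, where $\varepsilon\to0$ as
$\mu,\epsilon_2\to0$.

The cluster expansion \cite{KP} therefore converges, uniformly in the size of the lattice,
with or without the factor $\omega^{ra}$. In $\log\langle\omega^{ra}\rangle$ the only
clusters that survive contain a polymer that surrounds $a$ or winds round the cylinder, and
large clusters contribute exponentially little. Hence \emph{two sequences of such lattices
give the same limit for $\langle\omega^{ra}\rangle$ if they coincide in a neighbourhood of
$a$ whose radius tends to infinity.}

If only layers (i) are present, we need only $\epsilon_1,\epsilon_2$ small, and the same
expansion shows that $\tF_{pq}(r)$ exists and is analytic in the low-temperature regime. The
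right-hand side of (\ref{main}) is even in $k'$, so it too is analytic there. Since
$\epsilon_1=\mu^2\epsilon_2$, it is enough to prove (\ref{main}) when
\begin{itemize}
\item $\mu$ and $\epsilon_2$ are small, positive and generic;
\item $\omega^{(j-1)/2}t_p$ is small and real, so that $g>0$ on $I$.
\end{itemize}
We assume this until the end of section 5.

\subsection*{Changing the background}

Apply (\ref{local}) to the first $n$ pairs of edges to the right of $a$, and repeat this $j$
times. The rapidity $q=V^jp$ on these edges becomes $p$, and above them appear $j$ partial
layers with $t=t_p,\ldots,\omega^{j-1}t_p$. The factors $\kappa$ cancel from the average.

Let $\mathcal O$ be the product of these layers and $\omega^{ra}$. As $n\to\infty$ we get
the same average from a cylinder of circumference $3n$, with layers
\[
\Pi^n\,\mathsf T_h^n\;\mathcal O\;\mathsf T_p\mathsf T_h^n\,\Pi^n
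=\mathsf T_h^n\,\Pi^n\;\mathcal O\;\Pi^n\,\mathsf T_p\mathsf T_h^n .
\]
On the right-hand side every chiral Potts layer is far from $a$. We may therefore calculate
$\tF_{pq}(r)$ on a rectangle made only of $\mathcal O$ and blocks $\Pi$. Let it have $n'$
faces to the left of $a$ and $n$ to the right, with $\mathcal O$ reaching the right-hand
boundary. Put $w=n+n'$. We let first the height, then $n'$, and then $n$ tend to infinity.

\section{The finite strip}

Regard (\ref{U}) as a two-by-two matrix of operators acting on the spin difference $\delta$.
Let $A(t),C(t)$ be the $00$ and $10$ entries of its product over the $n$ right-hand faces.
Let $A'(t),\,tB(t)$ be the $00$ and $01$ entries of its product over the $n'$ left-hand
faces. The polynomials $A,C,A',B$ have degrees at most $n,\,n-1,\,n',\,n'-1$. The transfer
matrix of the strip is
\be \label{full}
\mathsf A(t)=A'(t)A(t)+tB(t)C(t),
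\ee
and $\mathcal O=\omega^{ra}\prod_{i<j}A(\omega^it_p)$. From (\ref{U}), $A(0)=y^{2n}$ and the
leading term of $A(t)$ is $(-t)^n\omega^a$.

We use two standard facts. The first is the six-vertex Yang--Baxter algebra \cite{BS}. Each
of $\mathsf A,A,B$ is a commuting family, and
\begin{align}
(t-s)A(s)C(t)&=(t-s/\omega)\,C(t)A(s)+(\omega^{-1}-1)\,s\,C(s)A(t),\label{AC}\\
(t-s)A'(s)B(t)&=(t-\omega s)\,B(t)A'(s)+(\omega-1)\,s\,B(s)A'(t).\label{AB}
\end{align}
The second is the averaging property \cite{Tar,GIPS}. If $X(t)$ is an entry of a product of
$m$ matrices (\ref{U}), then $\prod_{i=0}^{N-1}X(\omega^it)$ is a scalar, equal to the same
entry of $\mathcal L^m$. Here, with $T=t^N$ and $\lambda=\mu^N$,
\[
\mathcal L=\begin{pmatrix}y^{2N}-T&-\lambda T(y^N-x^N)\\
\lambda(y^N-x^N)&\lambda^2(x^{2N}-T)\end{pmatrix}.
\]

Write $T=(1-k'z)(1-k'/z)$ and put
\[
b=\frac{z-\lambda}{1-\lambda z},\qquad D=k'(1-\lambda z)(1-\lambda/z),
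\]
so that $D$ is linear in $T$. The eigenvalues of $\mathcal L$ are $Db^{\pm1}$, and
$\mathcal L_{00}-Db^{\pm1}=k'(1-\lambda^2)(z^{\mp1}-k')$. Hence the $00$ entry of
$\mathcal L^m$ is $\cA_m(T)$ and its $01$ entry is a non-zero constant times $T\cU_m(T)$,
where
\be \label{AU}
\cA_m=D^m\,\frac{(z^{-1}-k')b^{-m}-(z-k')b^m}{z^{-1}-z},\qquad
\cU_m=D^m\,\frac{b^{-m}-b^m}{z^{-1}-z}.
\ee
These polynomials have degrees $m$ and $m-1$, and satisfy
\be \label{Wr}
\cU_w\cA_n-\cU_n\cA_w=D^{2n}\,\cU_{n'}.
\ee

The zeros of $\cA_m$ are given by $z(z-k')b^{2m}/(1-k'z)=1$, and those of $\cU_m$ by
$b^{2m}=1$, with $z\ne\pm1$. The left-hand sides are Blaschke products, so all the zeros are
simple and have $|z|=1$. A zero common to two of $\cA_w,\cA_n,\cU_{n'}$ is common to all
three. For fixed $\lambda,n,n'$ this happens for only finitely many $k'$, which we exclude.

\subsection*{The dominant eigenvector}

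Let $T_1,\ldots,T_w$ be the zeros of $\cA_w$, and let $\Delta_m=T_m^{1/N}\in I$. By the
averaging property, each eigenvalue of $\mathsf A(t)$ has the form
$y^{2w}\prod_m(1-\omega^{i_m}t/\Delta_m)$, as in \cite{B04}. The zeros stay on their rays as
$\mu,\epsilon_2$ vary. At $\mu=0$, $\mathsf A(t)$ is the diagonal matrix
$\prod(1-\omega^\delta t)$, which has exactly one eigenvalue with all its zeros positive. By
continuity,
\[
\Lambda(t)=y^{2w}\prod_{m=1}^w(1-t/\Delta_m)
\]
is always a simple eigenvalue. It gives strictly the largest eigenvalue of
$\mathsf A(\omega)\cdots\mathsf A(\omega^{N-1})$ in modulus, because $|1-\omega^iu|>|1-u|$
for $u>0$ and $\omega^i\ne1$.

The diagonal element of its spectral projector in the state with all spins zero is analytic,
and equals $1$ at $\mu=0$. It is therefore non-zero for generic parameters. So at infinite
height we need the expectation $\langle\mathcal O\rangle$ between the left and right
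eigenvectors for $\Lambda$, normalized by $\langle1\rangle=1$.

\subsection*{Separation of variables}

An eigenvalue of $A(t)$ has zeros $\zeta_1,\ldots,\zeta_n$, whose $N$th powers are the zeros
of $\cA_n$. An eigenvalue of $B(t)$ has zeros $\zeta_{n+1},\ldots,\zeta_{w-1}$, whose $N$th
powers are the zeros of $\cU_{n'}$.

Both families are diagonalizable. Indeed, on a generalized eigenspace
$A(\omega^i\zeta_l)$ is invertible for $\omega^i\ne1$, so averaging gives $A(\zeta_l)=0$.
These values and $A(0)$ determine $A(t)$. The same argument applies to $B$, since $B(0)^N$
is a non-zero scalar. Let $P_\zeta$ be the spectral projector for the zeros
$\zeta=(\zeta_1,\ldots,\zeta_{w-1})$. On its range,
\be \label{diag}
A(t)=y^{2n}\prod_{l\le n}(1-t/\zeta_l),\qquad \omega^a=y^{2n}\prod_{l\le n}\zeta_l^{-1}.
\ee

Let $X(t)$ be the block of $C(t)$ that takes the eigenvalue $\psi$ of $A$ to the eigenvalue
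$\psi'$. If $\zeta_l$ is a zero of $\psi$, then (\ref{AC}) gives
\[
\bigl[(\zeta_l-s)\psi'(s)-(\zeta_l-s/\omega)\psi(s)\bigr]X(\zeta_l)=0 .
\]
So $X(\zeta_l)=0$ unless $\psi'$ is obtained by changing $\zeta_l$ to $\omega\zeta_l$. As
$X$ has degree less than $n$, it vanishes unless exactly one zero is changed in this way. It
is then a constant operator times $\prod(t-\zeta_m)$, taken over the unchanged zeros.

Similarly, let $Y(s)$ be the block of $A'(s)$ that takes the eigenvalue $\psi$ of $B$ to
$\psi'$. From (\ref{AB}),
\[
\bigl[(t-s)\psi(t)-(t-\omega s)\psi'(t)\bigr]Y(s)=(\omega-1)\,s\,\psi'(s)\,Y(t).
\]
Thus $Y$ vanishes at a zero $\zeta'$ of $\psi'$ unless $\psi$ is obtained by changing
$\zeta'$ to $\omega\zeta'$. If $\psi$ and $\psi'$ have different zeros, the terms in $s^0$
and $s^{n'+1}$ also show that $Y(0)=0$ and $\deg Y<n'$. In that case $Y$ vanishes unless
exactly one zero is changed in this way, and it is then a constant operator times
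$s\prod(s-\zeta_m)$, again over the unchanged zeros.

Now use (\ref{full}). The diagonal block $P_\zeta\mathsf A(t)P_\zeta$ vanishes at every
$t=\zeta_l$. The only other non-zero blocks are
\[
P_{\zeta'}\mathsf A(t)P_\zeta=t\prod_{m\ne l}(t-\zeta_m)\;\Gamma_l(\zeta),
\]
where $\zeta'$ differs from $\zeta$ only in entry $l$, and $\Gamma_l(\zeta)$ is independent
of $t$. Here $\zeta_l'=\omega\zeta_l$ for $l\le n$, and $\zeta_l'=\omega^{-1}\zeta_l$ for
$l>n$. This block is the only one that contributes to $\mathsf A(\zeta_l)P_\zeta$, and the
only one that contributes to $P_{\zeta'}\mathsf A(\zeta'_l)$. Taking expectations,
\[
\frac{\Lambda(\zeta_l)\,\langle P_\zeta\rangle}{\zeta_l\prod_{m\ne l}(\zeta_l-\zeta_m)}
=\langle\Gamma_l(\zeta)\rangle=
\frac{\Lambda(\zeta'_l)\,\langle P_{\zeta'}\rangle}{\zeta'_l\prod_{m\ne l}(\zeta'_l-\zeta_m)} .
\]
These moves connect all the values of $\zeta$, so
\be \label{dist}
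\langle P_\zeta\rangle=\mathrm{const}\times\prod_{l<m}(\zeta_m-\zeta_l)\,
\prod_l\frac{\zeta_l}{\Lambda(\zeta_l)} .
\ee

Define $\cE(g)=\sum_\zeta\langle P_\zeta\rangle\prod_{l\le n}g(\zeta_l)$, and write
$g^{(r)}$ for the function (\ref{defg}). Since $\prod\zeta_l^N$ is a constant, (\ref{diag})
gives
\be \label{FE}
\tF_{p,V^jp}(r)=\lim_{n\to\infty}\;\lim_{n'\to\infty}\;
y^{2nr}\,\cE(g^{(r)})/\cE(g^{(0)}).
\ee

\subsection*{A determinant of order $n$}

Put $g_l=1$ for $l>n$. For $l\le n$ put
\be \label{gl}
g_l(t)=g(t)+(t^N/\zeta_l^N-1)\,g_*(t).
\ee
This is a polynomial of degree at most $N$, and it equals $g$ at all $N$ values of
$\zeta_l$. By (\ref{dist}), $\cE(g)$ is proportional to the determinant with rows
$l=1,\ldots,w-1$, columns $i=0,\ldots,w-2$, and entries
\[
\sum_{\zeta_l}\frac{\zeta_l^{i+1}g_l(\zeta_l)}{\Lambda(\zeta_l)}
=-N\zeta_l^N\sum_{m=1}^w\frac{g_l(\Delta_m)}{T_m-\zeta_l^N}\,
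\frac{\Delta_m^i}{\Lambda'(\Delta_m)} .
\]
The equality holds because $t^ig_l(t)/[\Lambda(t)(t^N-\zeta_l^N)]$ is $O(t^{-2})$ at
infinity, so that its residues sum to zero. Here and below, constants of proportionality do
not depend on $g$.

The sum $\sum_m\Delta_m^i/\Lambda'(\Delta_m)$ vanishes for $i\le w-2$, but not for $i=w-1$.
We can therefore border the determinant and remove a Vandermonde factor. This leaves the
$w$ by $w$ determinant with columns $m$ and rows
\[
1,\qquad \frac1{T_m-\zeta_l^N}\quad(l>n),\qquad
\frac{g_l(\Delta_m)}{T_m-\zeta_l^N}\quad(l\le n).
\]
Multiply on the right by the invertible matrix with entries
$\cU_{n'}(T_m)\,T_m^i/\cA_w'(T_m)$, $0\le i<w$. We have $\sum_mf(T_m)/\cA_w'(T_m)=0$ for
polynomials $f$ of degree at most $w-2$. So the first $n'$ rows now vanish in the columns
$i<n$, and
\[
\cE(g)\;\propto\;\det\Bigl[\int f_l\,g_l\,T^i\,d\nu\Bigr]_{1\le l\le n,\;0\le i<n},
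\qquad f_l=\frac{\cA_n(T)}{T-\zeta_l^N}.
\]
Here $\nu$ has mass $\cU_{n'}/(\cA_n\cA'_w)$ at each $T_m$, and $g_l$ is evaluated at
$\Delta=T^{1/N}$.

The $f_l$ form a basis of the polynomials of degree less than $n$. By (\ref{gl}),
\[
f_l\,g_l=f_l\,g-f_l(0)\,\cA_n\,g_*/\cA_n(0).
\]
So we have a Hankel determinant with a correction of rank one. Normalizing by $\cE(1)=1$,
\be \label{finite}
\cE(g)=\frac{H_n(g)}{H_n(1)}\Bigl[1-\int\cA_n\,g_*\,K\,d\nu\Bigr],\qquad
H_n(g)=\det\Bigl[\int T^{i+l}g\,d\nu\Bigr]_{0\le i,l<n},
\ee
where $K$ is the polynomial of degree less than $n$ such that
\be \label{K}
\int f\,g\,K\,d\nu=f(0)/\cA_n(0)\qquad\text{whenever }\deg f<n .
\ee
We shall see that $H_n(g)\ne0$ for large $n'$, so $K$ is well defined.

\section{The infinite lattice}

By (\ref{Wr}), for any function $f$ analytic near the interval $I^N$,
\[
\int f\,d\nu=\oint\frac{f\;\cU_w}{D^{2n}\cA_w}\,\frac{dT}{2\pi i},
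\]
where the contour closely surrounds the interval. On it we take $|z|<1$, so $|b|<1$ and
$\cU_w/\cA_w\to z/(1-k'z)$ as $n'\to\infty$. We have $dT=k'(z^{-1}-z)\,dz/z$. Moving the
contour to $|z|=1$ and symmetrizing under $z\to1/z$, we find that $\nu$ tends to a constant
multiple of
\[
\frac{(z^{-1}-z)^2}{T\,D^{2n}}\,\frac{d\theta}{2\pi}.
\]
This measure has a definite sign, so $H_n(g)\ne0$. The constant cancels from
(\ref{finite}), and we drop it.

For a polynomial $f$ put $\hat f=(z^{-1}-z)f/D^n$. Then
\[
\int f_1f_2\,g\,d\nu=\int_0^{2\pi}\hat f_1\hat f_2\,\frac gT\,\frac{d\theta}{2\pi}.
\]
If $f$ has degree less than $n$, then $\hat f$ lies in the space $\mathcal V_n$ spanned by
$b^{-m}-b^m$, $1\le m\le n$. These functions are the images of the basis $D^{n-m}\cU_m$.

\subsection*{The rank-one correction}

Put
\[
K_0(z)=\varphi(z)\,b^{-n}-\varphi(1/z)\,b^n,\qquad
\varphi(z)=-\frac{k'}{2g_0\,g_+(k')\,g_+(z)} .
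\]
Any $\hat f\in\mathcal V_n$ is odd under $z\to1/z$, and $\hat fb^n$ is analytic in the unit
disc. By (\ref{WH}) and Cauchy's formula,
\[
\int\hat fK_0\,\frac gT\,\frac{d\theta}{2\pi}
=\frac{k'}{g_+(k')}\int\frac{\hat f\,b^n\,g_+(z)}{(1-k'z)(1-k'/z)}\,\frac{d\theta}{2\pi}
=\frac{k'}{k^2}\,(\hat fb^n)\Big|_{z=k'}=\frac{f(0)}{\cA_n(0)} .
\]
In the last step we used $T=0$ and $\hat\cA_nb^n=k^2/k'$ at $z=k'$. By (\ref{K}), $\hat K$ is
therefore the orthogonal projection of $K_0$ on $\mathcal V_n$, for the positive weight
$g/T$.

Now $\varphi$ is a power series in $b$ with geometrically decreasing coefficients. Its terms
up to $b^{2n}$ give a part of $K_0$ that lies in $\mathcal V_n$. Hence $\hat K-K_0\to0$ in
mean square. Since $\hat\cA_n$ is uniformly bounded on the circle, we may replace $\hat K$ by
$K_0$ in (\ref{finite}). The terms containing $b^{\pm2n}$ tend to zero by the
Riemann--Lebesgue lemma, and we are left with
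\[
\int\cA_n\,g_*K\,d\nu\;\to\;-2\int(z-k')\,\varphi(z)\,\frac{g_*}T\,\frac{d\theta}{2\pi}
=1-\Omega .
\]
Thus the square bracket in (\ref{finite}) tends to $\Omega$.

\subsection*{The Hankel determinant}

Put $b=e^{i\vartheta}$. In the basis $b^{-m}-b^m$, $H_n(g)$ is proportional to
$\det[u_{l-m}-u_{l+m}]_{1\le l,m\le n}$. Here $u_m$ are the Fourier coefficients in
$\vartheta$ of the even, positive, analytic function $u=(g/T)\,d\theta/d\vartheta$. If $c_m$
are those of $\log u$, the strong Szeg\H{o} theorem for these determinants \cite{Joh,BE}
states that
\[
\log\det[u_{l-m}-u_{l+m}]=nc_0-\sum_{m\ge1}c_{2m}+\frac12\sum_{m\ge1}m\,c_m^2+o(1).
\]
The last sum is a Dirichlet integral over the disc, and so is invariant under the M\"obius
map $z\to b$. It follows that
\be \label{Sz}
\log\frac{H_n(g)}{H_n(1)}=\Phi_n(\log g)+\frac12\sum_{m\ge1}m\,\gamma_m^2+o(1),
\ee
where $\Phi_n$ is a real linear functional and $\gamma_m$ is defined by (\ref{WH}).

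Let $\tilde\gamma_m$ be the Fourier coefficients of $\sum_{i<j}\log(1-\omega^it_p/\Delta)$.
For $g=g^{(r)}$ we have $\gamma_m=\tilde\gamma_m-(1-r/N)k'^m/m$, so
\[
\frac12\sum m\gamma_m^2=\frac12\sum m\tilde\gamma_m^2
-(N-r)\sum_{i<j}\log S(\omega^it_p)-\frac{(N-r)^2}{N^2}\log k .
\]
Also $\log g^{(r)}-\log g^{(0)}=-r\log\Delta$, and $\Omega=1$ for $r=0$. From (\ref{FE}),
(\ref{finite}) and (\ref{Sz}),
\[
\tF_{p,V^jp}(r)=\lim_{n\to\infty}\;\rho_n^{\,r}\;k^{-r^2/N^2}\,
[\Omega+o(1)]\prod_{i<j}S(\omega^it_p)^r ,
\]
where $\rho_n>0$ does not depend on $r$, $j$ or $t_p$. For $j=0$ and $r=N$ the left-hand side
is $1$. Hence $\rho_n\to k^{1/N}$, which proves (\ref{main}).

\section{The case $N=3$}

Here the factor $\Omega$ is needed for $j=r=2$, and we can test it against the series of
\cite{B98b}. We write the nome of that paper as $\nx$, so that
\[
k'^2=27\nx\,(1-15\nx+171\nx^2-1679\nx^3+\cdots).
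\]
A convenient point is $y_p=-\omega x_p$, $q=V^2p$. Then $t_p=-\omega k^{2/3}$, and
$S(t_p)S(\omega t_p)=k^{-2/9}$ by eqn.~(23) of \cite{B06}. Thus (\ref{main}) gives
$\tF_{pq}(1)=1$ and $\tF_{pq}(2)=k^{-2/9}\,\Omega$, with
\[
g=\Delta-k^{2/3}+k^{4/3}/\Delta,\qquad g_*=k^{4/3}/\Delta .
\]
Expanding (\ref{Omega}),
\[
\Omega=1-\frac{k'^2}3-\frac{k'^4}9-\frac{44\,k'^6}{729}-\frac{259\,k'^8}{6561}+O(k'^{10}),
\]
and hence
\be \label{check}
\tF_{pq}(2)=1-6\nx+27\nx^2-117\nx^3+570\nx^4+O(\nx^5).
\ee

At this point $W_{pq}(1)=-\omega/2$ and $W_{pq}(2)=-\omega^2/2$. In the notation of
\cite{B98b} this means that $u=\omega^2$, $\alpha=\beta^2$ and
$\beta\,\phi(\beta)\phi(\beta^2)=-\frac12$. The series given there for $\psi(\alpha,\beta)$
then shows that the probabilities of $a=0,1,2$ are in the ratios $1:-\omega J:-\omega^2J$,
where
\[
J=2\nx-5\nx^2+11\nx^3-45\nx^4+O(\nx^5).
\]
This gives $\tF_{pq}(1)=1$ and $\tF_{pq}(2)=(1-2J)/(1+J)$, in agreement with (\ref{check})
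to all four available orders.

\section{Analytic continuation}

We now prove (\ref{mono}). Let $N\ge3$, $q=Vp$, and write $t=t_p$, $t_i=\omega^it$, $x=x_p$
and $\ell=\mu_p^{-N}$. Then $x^N=1-k'\ell$, and $|\ell|<1$ in the $t$-plane with the $N$ cuts
$t_i\in I$. Factorize
\[
\Delta-t_i=c_i\,E_i(z)\,E_i(1/z)
\]
as in (\ref{WH}). As functions of $t$, the quantities $c_i$, $E_i$ and $S(t_i)$ have only the
$i$th cut. Since $\prod_i(\Delta-t_i)=(k'/\ell)(1-\ell z)(1-\ell/z)$,
\be \label{prods}
\prod_{i=0}^{N-1}c_i=\frac{k'}\ell,\qquad \prod_{i=0}^{N-1}E_i(z)=1-\ell z,\qquad
\prod_{i=0}^{N-1}S(t_i)=k^{-2/N}x .
\ee
Write $c=c_0$, $S=S(t)$ and $u=E_0(\ell)$, and note that $E_0(k')=k^{2/N}S^N$.

In (\ref{LF}) take $r=N-2$. The factor $\tF_{qp}(2)$ is given by (\ref{main}) with $j=N-1$,
$g=\Delta^{-1}\prod_{i\ne0}(\Delta-t_i)$ and $g_*=t^{N-1}/\Delta$. Using (\ref{prods}), we
obtain
\be \label{Lexp}
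L_{pq}(1)\cdots L_{pq}(N-2)=k^{-8/N^2}x^2S^{N-4}
\Bigl[1-k^{4/N}\ell\,t^{N-1}c\,(S/x)^N\,\cI\Bigr],
\ee
\be \label{defI}
\cI=\oint_{|z|=1}\frac{E_0(z)}{(1-k'/z)^{1/N}(1-k'z)(1-\ell z)}\,\frac{dz}{2\pi i}.
\ee

\subsection*{Crossing one cut}

For a function $f$ on the cut plane, let $\sigma_if$ be its continuation through the $i$th
cut, regarded again as a function on the cut plane. For the functions below this does not
depend on the side from which the cut is crossed, so $\sigma_i^2=1$. The $\sigma_i$ respect
sums and products, and a product of them is continuation along a path.

On the $i$th cut, $|\ell|=1$ and $\Delta=t_i$ at $z=\ell^{\pm1}$. Hence
\be \label{r1}
\sigma_i\ell=1/\ell,\qquad \sigma_ix=t_i/x,\qquad
\sigma_i\bigl[E_m(\ell)\bigr]=\frac{t_i-t_m}{c_mE_m(\ell)}\quad(m\ne i).
\ee
For $i\ne0$, $\sigma_i$ fixes $c$ and $S$. For $i=0$ we use (\ref{prods}), (\ref{r1}) and
$\prod_{m\ne0}(t-t_m)=Nt^{N-1}$ to get
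\be \label{r2}
\sigma_0c=\ell^2c,\qquad \sigma_0S=\frac{tS}{x^2},\qquad
\sigma_0(cu)=-\frac{k'(1-\ell^2)^2}{N\ell\,t^{N-1}u}.
\ee

By (\ref{prods}), the integrand of (\ref{defI}) depends on $t$ only through the $E_i$ with
$i\ne0$. Therefore
\be \label{r3}
\sigma_0\cI=\cI .
\ee
When $t$ crosses any other cut, $E_0$ remains analytic, but the pole $z=1/\ell$ crosses the
contour. Taking its residue,
\be \label{r4}
\sigma_i\cI=\mathcal J+\frac{\ell\,u}{t_i\,x^{N-1}}\qquad(i\ne0).
\ee
Here $\mathcal J$ is (\ref{defI}) with $1-\ell z$ replaced by $1-z/\ell$, and does not depend
on $i$.

\subsection*{A commutator}

Put $\pi_1=\sigma_2\sigma_1$ and $\pi_2=\sigma_0\pi_1\sigma_0$. From
(\ref{r1})--(\ref{r4}),
\[
\pi_1\cI=\cI+f_1,\qquad \pi_2\cI=\cI+f_2,
\]
where $f_1=\sigma_2(\sigma_1\cI-\sigma_2\cI)$ and $f_2=\sigma_0f_1$. Explicitly,
\be \label{ff}
f_1=\Bigl(\frac1{t_1}-\frac1{t_2}\Bigr)\frac{(t_2-t)\,x^{N-1}}{\ell\,t_2^{N-1}\,c\,u},
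\qquad
\frac{f_2}{f_1}=-\frac{N\ell^3\,t^{2N-2}\,c\,u^2}{k'(1-\ell^2)^2\,x^{2N-2}} .
\ee
The ratio vanishes at $t=0$, where $\ell=k'$. So $f_1-f_2$ is not identically zero.

The operator $\pi_1$ fixes $\ell,c,S$. It multiplies $x$ by $\omega^{-1}$ and $u$ by
$1/(1+\omega)$. Put $\chi=1/(\omega+\omega^2)$. From (\ref{ff}), and then by conjugating with
$\sigma_0$,
\[
\pi_1f_1=\chi^{-1}f_1,\qquad \pi_1f_2=\chi f_2,\qquad
\pi_2f_1=\chi f_1,\qquad \pi_2f_2=\chi^{-1}f_2 .
\]

Let $\Sigma_1,\Sigma_2$ be the $N^2$th powers of $\pi_1,\pi_2$. The $N$th powers already fix
$t,\ell,x,c,S$, and so can only multiply $\mu_p$ by a power of $\omega$. Hence $\Sigma_1$ and
$\Sigma_2$ are continuations along closed paths on the rapidity curve.

Put $\xi=\chi^{N^2}$. Then $\xi\ne1$, because $\chi=-1$ for $N=3$ and $|\chi|<1$ for
$N\ge4$. With $d=(1-\xi^{-1})/(1-\chi^{-1})\ne0$, we have $\Sigma_i\cI=\cI+d\,f_i$, and so
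\[
\Sigma_1\Sigma_2\,\cI-\Sigma_2\Sigma_1\,\cI=d\,(1-\xi)(f_1-f_2).
\]
Both products $\Sigma_1\Sigma_2$ and $\Sigma_2\Sigma_1$ fix $f_1$ and $f_2$. Therefore the
$m$th power of the commutator $(\Sigma_2\Sigma_1)^{-1}\Sigma_1\Sigma_2$ takes $\cI$ to
\[
\cI+m\,d\,(1-\xi)(f_1-f_2),
\]
and it fixes everything else in (\ref{Lexp}). This proves (\ref{mono}).

\section{Discussion}

We have obtained the split rapidity line function for all $p,q$ in the central sheet with
$t_q^N=t_p^N$. In particular, for $N=3$ the series of \cite{B98b} for that sheet is summed on
all these curves. For $j=1$, the absence of all but one of the $N$ possible branch cuts,
which was assumed in \cite{B05}, follows from the calculation.

We have not found the function for unrelated $p$ and $q$. Our method needs $q$ to be reached
from $p$ by a finite number of steps (\ref{local}). Also, we have identified (\ref{main})
with the lattice average only in the low-temperature regime. Elsewhere it gives the analytic
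continuation of that average.

The result (\ref{mono}) does bear on the general problem, since a general formula must reduce
to (\ref{Lexp}) when $q=Vp$. On going round a closed path of the rapidity curve, $S(t_p)$ is
only multiplied by a rational function on the curve. Any product of such functions, and any
single-valued function of the hyperelliptic variables, is unchanged along a commutator. For
$N\ge3$ the solution of the functional relations that describes the lattice model cannot be
built from these alone. It must also involve functions with additive monodromy, of which the
integral (\ref{defI}) is an example.

\end{document}
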